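\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\usepackage[round,comma]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\title{Attenuated Updating:\\ The Exact Condition on the Prior, in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Vaeth (2025) showed that, under a symmetric log-concave prior on the line, less precise noise pushes the posterior mean away from the signal. We determine which priors have this property, for states of any dimension. The property holds across all spherically symmetric, quasi-concave noise densities if and only if the prior is spherically symmetric and the probability it assigns to a centered ball is log-concave in the logarithm of the radius. This condition is much weaker than log-concavity and is met by Student-$t$ priors. For noise that need not be quasi-concave, we extend Vaeth's theorem to every dimension and find the exact class of priors on the line.
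\vspace{8pt}

\noindent\textbf{Keywords:} signal extraction, shrinkage, precision order, heavy tails, spherical symmetry

\noindent\textbf{JEL Classifications:} C11, D83
\end{abstract}

\section{Introduction}

An agent who trusts her information less should lean more on her prior. This intuition is behind the use of noisy signals to explain underreaction, including the recent work on cognitive imprecision (\citealp{woodford}; \citealp{enke}). It is easy to confirm when the prior and the noise are normal, since the posterior mean is then a weighted average with explicit weights.

\citet{vaeth} freed the intuition from normality. Call one symmetric noise density more precise than another if their ratio falls with the distance from zero. His main theorem says that this order is exactly the one under which the posterior mean approaches the signal, at every signal and for every symmetric, log-concave prior on the line. He also shows that the prior must be symmetric, and that quasi-concavity of the prior is not enough.

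Two questions remain. The first is where, between quasi-concavity and log-concavity, the effect stops. Log-concave densities have tails that decay at least exponentially, so the theorem is silent about agents with power-law beliefs. The second is whether the effect survives when the state is a vector. The proof on the line compares the two states at a given distance from the signal. In higher dimensions these states form a sphere.

We answer both questions. Let $F(t)$ be the prior probability that the state is within distance $t$ of the prior mean. In every dimension, imprecision attenuates updating across all spherically symmetric, quasi-concave noise densities if and only if the prior is spherically symmetric and the elasticity $tF'(t)/F(t)$ is nonincreasing (Theorem~\ref{thmprior}). The condition has the same form in all dimensions. It covers all spherically symmetric log-concave priors, as well as heavy-tailed ones such as the Student-$t$.

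Quasi-concavity of the noise is what stops the posterior mean from passing to the far side of the prior mean. Vaeth's theorem does not assume it, and we also give results without it. We prove his theorem in every dimension (Theorem~\ref{thmnoise}). On the line we replace log-concavity by a necessary and sufficient inequality, which Student-$t$ priors again satisfy (Proposition~\ref{propline}). Finally, we show that spherical symmetry cannot in general be relaxed to symmetry under $x\mapsto -x$, even for log-concave priors and normal noise (Proposition~\ref{propeven}).

\paragraph{Related Literature}
The closest work is \citet{vaeth}. From it we take the precision order, the idea of conditioning on the size of the noise, the use of uniform test densities, and the exchange of prior and noise. \citet{chambers} characterized the priors on the line for which the posterior mean lies between the prior mean and the signal under every symmetric, quasi-concave noise density: they are the symmetric, quasi-concave priors. Theorem~\ref{thmprior} is the corresponding characterization for the comparative static in precision.

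Statisticians have studied posterior means under heavy tails for extreme signals \citep{dawid}, and under spherically symmetric priors for their risk \citep{fsw}. Our comparison is between two noise densities at an arbitrary fixed signal.

Our condition on the prior is known in other fields. In reliability theory, $tF'(t)/F(t)$ is the proportional reversed failure rate \citep{oliveira}. In convex geometry, the (B) property asks that the measure of $e^yK$ be log-concave in $y$ for symmetric convex sets $K$ (\citealp{cfm}; \citealp{cr}). Our condition is the case of a Euclidean ball. We do not use results from these two literatures.

\section{Setup}

The state $x\in\R^d$, $d\ge1$, has prior density $f$ with mean $\mu_f$. The agent sees $s=x+\eps$, where $\eps$ is independent of $x$ and has density $g$. Her posterior mean is
\[
m(s,f,g):=\frac{\int x f(x)g(s-x)\,dx}{\int f(x)g(s-x)\,dx}.
\]
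We work under the same regularity conditions as \citet{vaeth}.

\begin{assumption}\label{A1}
Every prior and noise density is positive, bounded and $C^1$, with a finite first moment.
\end{assumption}

\begin{definition}
A density $f$ is \emph{symmetric around $\mu$} if $f(x)=\phi(|x-\mu|)$ for some function $\phi$, its \emph{profile}. Here $|\cdot|$ is the Euclidean norm.
\end{definition}

For $d=1$ this is ordinary symmetry. A symmetric density is quasi-concave exactly when its profile is nonincreasing. For a symmetric prior we write $V:=-\log\phi$. Posterior means commute with linear changes of coordinates, so all results also apply when the prior and the noise are elliptical with a common shape.

\begin{definition}[Precision Order]
Let $g$ and $\tilde g$ be symmetric around the same point. Then $\tilde g$ is \emph{more precise} than $g$ if $\tilde g/g$ is a nonincreasing function of the distance from that point.
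\end{definition}

\begin{definition}[Attenuation Ordering]
The densities $f,g,\tilde g$ satisfy the \emph{attenuation ordering} if for every $s\in\R^d$ there are numbers $0\le\tilde\lambda\le\lambda$ with
\begin{equation}\label{eqordering}
m(s,f,\tilde g)=s-\tilde\lambda\,(s-\mu_f),\qquad m(s,f,g)=s-\lambda\,(s-\mu_f).
\end{equation}
\end{definition}

Thus $g$ puts more weight on the prior mean than $\tilde g$ does. The weights may depend on $s$. For $d=1$ this is the ordering in Theorem 1 of \citet{vaeth}.

\section{Main Result}

For a density $f$ symmetric around $\mu$, and $t>0$, let
\[
F(t):=\int_{|x-\mu|\le t}f(x)\,dx,\qquad p(t):=\frac{tF'(t)}{F(t)}.
\]

\begin{definition}
A symmetric density has \emph{decreasing mass elasticity} if $p$ is nonincreasing, or equivalently if $y\mapsto\log F(e^y)$ is concave.
\end{definition}

The number $p(t)/d$ is the density at distance $t$ from the center divided by the average density within that distance. The condition says that this ratio never recovers as we move outward.

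\begin{theorem}\label{thmprior}
Let $d\ge1$. For a prior density $f$ on $\R^d$, the following are equivalent:
\begin{enumerate}
\item $f$ is symmetric and has decreasing mass elasticity.
\item The attenuation ordering holds for all quasi-concave $g,\tilde g$ symmetric around $0$ with $\tilde g$ more precise than $g$.
\end{enumerate}
In that case the weights in \eqref{eqordering} can be taken to satisfy $0\le\tilde\lambda\le\lambda\le1$.
\end{theorem}

We outline the argument here. Complete proofs are in the appendix. Fix a signal, and restrict the prior to the sphere of radius $r$ around it. Let $h(r)$ be the amount by which the mean of this restriction is displaced from the signal toward $\mu_f$. Let $H(r)$ be the same displacement for the ball of radius $r$. Every symmetric, quasi-concave noise density is a mixture of uniform densities on balls, and this reduces the theorem to the claim that $H$ is nondecreasing. Since $H$ is a running average of $h$, the claim is that $H\le h$.

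Necessity comes from signals near the prior mean. As the signal tends to $\mu_f$, the weight placed on it under uniform noise of radius $r$ tends to $p(r)/d$. So $p$ must be nonincreasing. The substance of the theorem is that this local test suffices at every signal.

For sufficiency we cannot argue, as \citet{vaeth} does, that $h$ is nondecreasing: under our condition it need not be. For $d\ge2$ we distinguish two regimes. Where $h$ is small, the divergence theorem turns $h-H$ into an integral over the sphere. We sign it by pairing the two points at which a line through the \emph{prior mean} meets the sphere. Where $h$ is large, either it exceeds the distance to the prior mean, and hence $H$, or we show that it is locally nondecreasing for every quasi-concave prior.

\subsection{Properties of the Condition}\label{secproperties}

\begin{lemma}\label{lemchain}
For a symmetric density, each of the following implies the next: (i) $f$ is log-concave; (ii) $\phi(e^y)$ is log-concave, that is, $tV'(t)$ is nondecreasing; (iii) $f$ has decreasing mass elasticity; (iv) $f$ is quasi-concave.
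\end{lemma}

The Student-$t$ prior with $\alpha>1$ degrees of freedom has $tV'(t)=(\alpha+d)t^2/(\alpha+t^2)$. It satisfies (ii) but not (i).

Condition (iii) is strictly weaker than (ii). Take any smooth nonincreasing $p\colon(0,\infty)\to(0,d]$ that equals $d$ near $0$ and is $O(t^{-2})$ at infinity. Then $F(t)=\exp(-\int_t^\infty p(v)\,dv/v)$ defines a prior that satisfies Assumption~\ref{A1} and (iii), and
\[
tV'(t)=d-p(t)-tp'(t)/p(t).
\]
If $p$ drops steeply and then stays constant on an interval, $tV'$ exceeds $d$ at the drop and is below $d$ afterwards. So (ii) fails.

\subsection{Noise That Is Not Quasi-concave}

For log-concave priors, no shape restriction on the noise profile is needed. The case $d=1$ of the following equivalence is Theorem 1 of \citet{vaeth}.

\begin{theorem}\label{thmnoise}
Let $d\ge1$, and let $g,\tilde g$ be noise densities on $\R^d$. The attenuation ordering holds for every symmetric, log-concave prior if and only if $g$ and $\tilde g$ are symmetric around $0$ and $\tilde g$ is more precise than $g$. In that case one can take $\lambda\le1$ for all such priors and all signals if and only if $g$ is quasi-concave.
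\end{theorem}

The last sentence shows why quasi-concave noise is the natural domain for Theorem~\ref{thmprior}. With any other noise, moving away from the signal may mean moving away from the prior mean as well. On the line we can nevertheless describe the priors exactly for this larger class of noise.

\begin{proposition}\label{propline}
Let $d=1$. A prior $f$ satisfies the attenuation ordering for all $g,\tilde g$ symmetric around $0$ with $\tilde g$ more precise than $g$ if and only if $f$ is symmetric and
\begin{equation}\label{eqtwopoint}
2\sinh\big(V(b)-V(a)\big)\ge(a+b)\big(V'(a)-V'(b)\big)\qquad\text{for all }0<a<b.
\end{equation}
Inequality \eqref{eqtwopoint} implies that $\phi(e^y)$ is log-concave. If $1/f$ is convex, the converse also holds.
\end{proposition}

For log-concave priors, the left side of \eqref{eqtwopoint} is nonnegative and the right side nonpositive. Student-$t$ priors have convex $1/f$, so they satisfy \eqref{eqtwopoint} too. By the example in Section~\ref{secproperties}, the class of priors is strictly smaller than in Theorem~\ref{thmprior}. For $d\ge2$, the proof shows that the exact requirement is symmetry together with monotonicity of $h$ at every signal. We have not reduced this to an explicit inequality for the profile.

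\subsection{The Role of Symmetry}

One might hope that for $d\ge2$ it is enough to have $f(x)=f(-x)$, provided we compare only distances to the signal, or only components along the signal. The next result rules out both versions for $d\ge4$.

\begin{proposition}\label{propeven}
Let $d\ge4$, and let $\tilde g$ and $g$ be the centered normal densities with covariance matrices $I/8$ and $I$. There are a log-concave prior with $f(x)=f(-x)$ and a signal $s\ne0$ at which the equalities in \eqref{eqordering} hold with $0<\lambda<\tilde\lambda<1$.
\end{proposition}

\section{Applications}

We revisit two applications in \citet{vaeth}. In each, log-concavity gives way to an exact condition.

\subsection{Median Posterior Mean and Voting}

Let $d=1$, and let $\widehat m(x,f,g)$ be the median of the posterior mean conditional on the state $x$. If $g$ is log-concave and symmetric around $0$, then $m(\cdot,f,g)$ is continuous and nondecreasing, and the median signal is $x$. Hence $\widehat m(x,f,g)=m(x,f,g)$. The necessity proof of Theorem~\ref{thmprior} uses only log-concave noise, so we obtain the following.

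\begin{corollary}\label{cormedian}
A prior $f$ on $\R$ is symmetric with decreasing mass elasticity if and only if, for all log-concave $g,\tilde g$ symmetric around $0$ with $\tilde g$ more precise than $g$,
\[
\mu_f\le\widehat m(x,f,g)\le\widehat m(x,f,\tilde g)\le x\qquad\text{for all }x\ge\mu_f,
\]
and the reverse inequalities hold for all $x\le\mu_f$.
\end{corollary}

Suppose that each member of a large electorate votes for a reform when her posterior mean exceeds a cutoff $c>\mu_f$, and that the reform is desirable when $x>c$. A majority wrongly rejects it in the states with $\widehat m(x,f,g)<c<x$. By Corollary~\ref{cormedian}, greater precision shrinks this set of states even when voters hold Student-$t$ priors.

\subsection{Prior Precision}

The substitution $x\mapsto s-x$ gives $m(s,f,g)=s-m(s,g,f)$. After centering the prior at $0$, we can therefore read Theorem~\ref{thmprior} with the prior and the noise exchanged.

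\begin{corollary}\label{cordual}
Let $g$ be a noise density on $\R^d$ symmetric around $0$, and let $\mu\in\R^d$. Then $g$ has decreasing mass elasticity if and only if the following holds. For all quasi-concave $f,\tilde f$ symmetric around $\mu$ with $\tilde f$ more precise than $f$, and for every $s$, there are $0\le\tilde\lambda\le\lambda\le1$ with
\[
m(s,\tilde f,g)=\mu+\tilde\lambda\,(s-\mu),\qquad m(s,f,g)=\mu+\lambda\,(s-\mu).
\]
\end{corollary}

Condition (ii) of Lemma~\ref{lemchain} is also the condition under which dilating a profile makes it less precise \citep[Lemma 1]{vaeth}. Suppose the prior and the noise both satisfy it, as when both are Student-$t$. Then, at every signal, the weight on the prior mean is nondecreasing in the scale of the noise and nonincreasing in the scale of the prior. This holds even though, with heavy tails, the posterior mean need not be monotone in the signal \citep{dawid}.

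\section{Conclusion}

The link between imprecision and attenuation requires neither thin tails nor a scalar state. For symmetric, quasi-concave noise, it requires exactly that the prior be symmetric and that its mass elasticity fall with the distance from the center. That elasticity is proportional to the agent's responsiveness to small surprises under uniform noise. If widening uniform noise always dampens her response to small surprises, then any loss of precision dampens her response to every signal.

\section{Appendix: Proofs}

We translate so that $\mu_f=0$. We often use Chebyshev's association inequality: two nondecreasing functions of a real random variable have nonnegative covariance.

When the prior and the noise are symmetric, \eqref{eqordering} is trivial at the signal $0$. Any other signal can be rotated onto the first axis. We then write it as $se_1$, where $s>0$ is now a number.

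Let $S_r$ and $B_r$ be the sphere and the ball of radius $r$ around $se_1$. Let $A(r):=\int_{S_r}f$, with counting measure if $d=1$. Let $h(r)$ and $H(r)$ be the $f$-weighted means of $s-x_1$ over $S_r$ and $B_r$. Then $h$ is continuous, $|h(r)|\le r$, and
\begin{equation}\label{eqH}
H(r)=\frac{\int_0^r hA}{\int_0^r A}.
\end{equation}
In particular, $H'$ has the sign of $h-H$.

Two reflections give basic bounds. Reflection in $\{x_1=s\}$ preserves $S_r$, and of two mirror images the one with $x_1<s$ is closer to $0$. So $h\ge0$ if $f$ is quasi-concave. Reflection in $\{x_1=0\}$ preserves $f$, and of two mirror images the one with $x_1>0$ is closer to the signal. So the posterior mean of $x_1$ is nonnegative if the noise is quasi-concave. This gives $\lambda\le1$ for such noise, and also $H\le s$.

\begin{lemma}\label{lemreduction}
Let $f,g,\tilde g$ be symmetric around $0$, with $\tilde g$ more precise than $g$. The attenuation ordering holds at $se_1$ if either (a) $h$ is nondecreasing, or (b) $H\le h$ everywhere and $g$ is quasi-concave.
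\end{lemma}

\begin{proof}
Identify the noise densities with their profiles, and put $D(r):=\int_0^r hAg\big/\int_0^r Ag$. By symmetry around the first axis, $m(se_1,f,g)=(s-D(\infty))e_1$.

We claim that $D\le h$. In case (a) this is clear. In case (b), $H$ is nondecreasing. Moreover, $g\mathbf 1_{[0,r)}$ is a positive mixture of indicators $\mathbf 1_{[0,r')}$ with $r'\le r$. So $D(r)$ is an average of the values $H(r')$, and $D(r)\le H(r)\le h(r)$.

Since $D'$ has the sign of $h-D$, the function $D$ is nondecreasing, and $D(0+)=0$. The ratio $\tilde g/g$ is a positive mixture of indicators $\mathbf 1_{[0,r)}$ with $r\in(0,\infty]$. Hence the displacement under $\tilde g$ is an average of values of $D$, and lies in $[0,D(\infty)]$.
\end{proof}

For the necessity arguments we use the densities
\begin{equation}\label{eqapprox}
\gamma_{n,r}(x)\propto\exp\big(-n(|x|-r)_+^2\big).
\end{equation}
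They are symmetric and log-concave, and they satisfy Assumption~\ref{A1}. If $r<r'$, then $\gamma_{n,r}$ is more precise than $\gamma_{n,r'}$. Whether $\gamma_{n,r}$ is the prior or the noise, dominated convergence shows that, as $n\to\infty$, the posterior mean tends to the one for the uniform density on the ball of radius $r$.

We also use a consequence of Taylor's formula. If $\varphi$ is positive and $C^1$, the $\varphi$-weighted mean of the ball of radius $r$ around $y$ is
\begin{equation}\label{eqsmallball}
y+\frac{r^2}{d+2}\,\nabla\log\varphi(y)+o(r^2)\qquad(r\to0).
\end{equation}

\subsection{Lemma~\ref{lemchain}}

\begin{proof}
Under (i), $V'$ is nonnegative and nondecreasing, which gives (ii). In polar coordinates,
\[
\frac1{p(t)}=\int_0^1v^{d-1}\,\frac{\phi(vt)}{\phi(t)}\,dv .
\]
Under (ii) the integrand is nondecreasing in $t$, which gives (iii). The formula also shows that $p(0+)=d$ for every symmetric density. So under (iii) we have $p\le d$, and $F(t)/t^d$ is nonincreasing. Since $\phi(t)$ is a constant multiple of $p(t)F(t)/t^d$, (iv) follows.
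\end{proof}

\subsection{Displacement on a Sphere}

In this subsection $d\ge2$, $f$ is symmetric and quasi-concave, and $r\ne s$. On $S_r$ write $x_1=s+ru$ with $u\in[-1,1]$. The distance to the origin is
\[
t=\sqrt{r^2+s^2+2rsu}\in[a,b],\qquad a:=|r-s|,\quad b:=r+s,
\]
and $\partial_ut=rs/t$. Under the uniform distribution on $S_r$, the variable $u$ has density $w(u)\propto(1-u^2)^{(d-3)/2}$. It satisfies $\E_w[u^2]=1/d$ and $((1-u^2)w)'=-(d-1)uw$. Hence, for $\varphi\in C^1[-1,1]$,
\begin{equation}\label{eqparts}
\E_w\big[(1-u^2)\,\partial_u\varphi\big]=(d-1)\,\E_w[u\varphi].
\end{equation}
Let $\nu$ be the distribution of $u$ with density proportional to $\phi(t)w(u)$. Put
\[
\kappa:=\frac rs,\qquad \delta:=\frac hr=-\E_\nu[u]\in[0,1),\qquad T:=\E_\nu[t^2]=r^2+s^2-2sh .
\]
Note that $\E_\nu[(u+\delta)\varphi]$ is the covariance of $u$ and $\varphi$ under $\nu$.

We need two formulas for $h'$. Differentiate $\E_w[(h+ru)\phi(t)]=0$ in $r$, using $\partial_rt=s(u+\kappa)/t$, and apply \eqref{eqparts} to $\E_w[u\phi]$. This gives
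\begin{equation}\label{eqderiv}
h'=\E_\nu\Big[\frac{rsV'(t)}t\,q(u)\Big],\qquad q(u):=\frac{1-u^2}{d-1}+(u+\delta)(u+\kappa).
\end{equation}
Direct differentiation shows that
\begin{equation}\label{eqqw}
(qw)'=\Big[\kappa+(u+\delta)\big(d-2-(d-3)\xi\big)\Big]w,\qquad \xi(u):=\frac{1+\kappa u}{1-u^2}.
\end{equation}
If $d\ge4$, then $w(\pm1)=0$. Since $rsV'\phi/t=-\partial_u\phi$, integrating \eqref{eqderiv} by parts then gives
\begin{equation}\label{eqderivtwo}
h'=\kappa-(d-3)\,\E_\nu[(u+\delta)\xi].
\end{equation}

The next two lemmas treat small and large displacements.

\begin{lemma}\label{lemsmall}
If $f$ has decreasing mass elasticity and $h(r)\le\min(r,s)^2/s$, then $H(r)\le h(r)$.
\end{lemma}

\begin{proof}
Let $c:=s-h(r)$. We must show that $\int_{B_r}(x_1-c)f\ge0$. The bound on $h$ is equivalent to $T\ge ab$.

\textit{Step 1: From the ball to the sphere.} Put $k:=d-p$, which is nonnegative and nondecreasing. Put $\Phi:=\phi/p$, which is a constant multiple of $F(t)/t^d$. Then $t\Phi'=-k\Phi$, and so $\operatorname{div}(\Phi(|x|)x)=f(x)$. On $S_r$ define
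\[
\chi:=\frac{s^2(1-u^2)}{t^2},\qquad N:=(d-1-k\chi)\,\Phi .
\]
We have $\partial_u\Phi=-rsk\Phi/t^2$. The divergence theorem and \eqref{eqparts} give
\[
\frac1{|B_r|}\int_{B_r}f=\frac dr\,\E_w[(r+su)\Phi]=\frac d{d-1}\,\E_w[N].
\]
Similarly, $x_1f(x)=\partial_1G(|x|)$ where $G'(t)=t\phi(t)$. Hence
\[
\frac1{|B_r|}\int_{B_r}x_1f=\frac dr\,\E_w[uG]=\frac d{d-1}\,\E_w[s(1-u^2)\phi]=\frac d{d-1}\,\E_w[x_1N].
\]
The last equality follows from \eqref{eqparts} and the identity
\[
(s+ru)N-s(1-u^2)\phi=(d-1)u\varphi-(1-u^2)\partial_u\varphi,\qquad\varphi:=(r+su)\Phi,
\]
which is checked using $\phi=(d-k)\Phi$ and $t^2=s(s+ru)+r(r+su)$.

By the definition of $c$, we have $\E_w[(x_1-c)p\Phi]=0$. Also $dN-(d-1)p\Phi=k\Phi\,(d-1-d\chi)$. Therefore
\begin{equation}\label{eqball}
\frac{d-1}{|B_r|}\int_{B_r}(x_1-c)f=\E_w\big[(x_1-c)\,k\Phi\,(d-1-d\chi)\big].
\end{equation}

\textit{Step 2: A change of variables.} Define
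\[
z:=\frac{t-ab/t}{b-a}\in[-1,1],\qquad \vartheta:=\frac{t^2-ab}{t^2+ab},\qquad\theta:=\frac{T-ab}{T+ab}\ge0 .
\]
Both $z$ and $\vartheta$ increase with $t$, and both change sign under $t\mapsto ab/t$. So $\vartheta$ is an odd, increasing function of $z$. Furthermore,
\[
1-z^2=\frac{(b^2-t^2)(t^2-a^2)}{(b-a)^2t^2}=\max(r,s)^2\,\frac{1-u^2}{t^2}.
\]
With $\beta:=s^2/\max(r,s)^2\le1$, this gives $\chi=\beta(1-z^2)$, and hence
\begin{equation}\label{eqsplit}
d-1-d\chi=(d-1)(1-\beta)+\beta d\,\big(z^2-\tfrac1d\big).
\end{equation}
Since $\partial u/\partial t\propto t$ and $\partial z/\partial t\propto(t^2+ab)/t^2$, it also gives
\[
w(u)\,du\propto\frac{t^d}{t^2+ab}\,w(z)\,dz .
\]
Finally, $x_1-c=(t^2-T)/(2s)$ is a positive constant times $(t^2+ab)(\vartheta-\theta)$. Thus there is $C>0$ such that, for all continuous $\varphi$,
\begin{equation}\label{eqchange}
\E_w[(x_1-c)\Phi\,\varphi]=C\int_{-1}^1(\vartheta-\theta)F(t)\,\varphi\;w(z)\,dz .
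\end{equation}
Regard $K:=kF$ as a function of $z$. It is nonnegative and nondecreasing. By \eqref{eqball}--\eqref{eqchange}, it suffices to prove
\begin{equation}\label{eqtwogoals}
\int(\vartheta-\theta)Kw\,dz\ge0\qquad\text{and}\qquad\int(\vartheta-\theta)\big(z^2-\tfrac1d\big)Kw\,dz\ge0 .
\end{equation}

\textit{Step 3: The two inequalities.} Taking $\varphi=p$ in \eqref{eqchange} shows that $\theta$ is the mean of $\vartheta$ under the weight $pFw$. Since $k/p$ is nondecreasing, Chebyshev's inequality gives the first part of \eqref{eqtwogoals}.

For the second part we may assume $K\not\equiv0$. Let $\theta^*$ be the mean of $\vartheta$ under the weight $Kw$. By the first part, $0\le\theta\le\theta^*$. For $z\in[0,1]$ put $K_\pm(z):=K(z)\pm K(-z)$. The second integral in \eqref{eqtwogoals} equals $I(\theta)$, where
\[
I(\eta):=\int_0^1(\vartheta K_--\eta K_+)\big(z^2-\tfrac1d\big)w\,dz .
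\]
Since $I$ is affine, it is enough to check $\eta=0$ and $\eta=\theta^*$.

The function $\vartheta K_-$ is nondecreasing on $[0,1]$, and $\int_0^1(z^2-1/d)w\,dz=0$. So $I(0)\ge0$. Where $K_+>0$, the ratio $K(-z)/K(z)$ is nonincreasing and at most $1$, so $\vartheta K_-/K_+$ is nondecreasing. Its mean under the weight $K_+w$ is $\theta^*$. Thus $I(\theta^*)$ is a positive multiple of its covariance with $z^2$ under that weight, and $I(\theta^*)\ge0$.
\end{proof}

\begin{lemma}\label{lemlarge}
If $r<s$ and $h(r)\ge r^2/s$, then $h'(r)\ge0$.
\end{lemma}

\begin{proof}
The hypothesis says that $0<\kappa\le\delta<1$.

Let $d\le3$. The product $(u+\delta)(u+\kappa)$ is negative only for $-\delta<u<-\kappa$. There its absolute value is at most $(1-|u|)|u|\le(1-u^2)/2$. Hence $q\ge0$, and \eqref{eqderiv} gives the claim.

Let $d\ge4$. The function
\[
\xi(u)=\frac{1+\kappa}{2(1-u)}+\frac{1-\kappa}{2(1+u)}
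\]
is strictly convex and tends to infinity at $\pm1$. Since $\xi(-\kappa)=\xi(0)$, it is strictly decreasing on $(-1,-\delta]$. Let $L$ be its average over $(-1,-\delta)$ with weight $|u+\delta|w$. Then $L>\xi(-\delta)$. Define
\[
\Psi(v):=\int_{-1}^v(u+\delta)(L-\xi)\,w\,du,
\]
so that $\Psi(-1)=\Psi(-\delta)=0$.

We show that $\Psi(1)\ge0$. Integrate \eqref{eqqw} over $(-1,-\delta)$, and use $(qw)(-\delta)=-\int_{-1}^{-\delta}uw\,du$. This gives
\[
\big((d-3)L-(d-2)\big)\int_{-1}^{-\delta}(-u-\delta)\,w\,du=\int_{-1}^{-\delta}(-u-\kappa)\,w\,du .
\]
Since $\kappa\le\delta$, we get $(d-3)L\ge d-1$. Integrating \eqref{eqqw} over $(-1,1)$ now gives
\[
(d-3)\,\E_w[(u+\delta)\xi]=\kappa+(d-2)\delta\le(d-3)L\delta,
\]
which is $\Psi(1)\ge0$.

The set $\{\xi<L\}$ is an open interval containing $-\delta$. So $\Psi'$ has the signs $+,-,+,-$ in that order, with the middle change at $-\delta$. The minimum of $\Psi$ is therefore attained at $-1$, $-\delta$ or $1$, and $\Psi\ge0$. Since $\phi$ is nonincreasing,
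\[
\E_w[(u+\delta)(L-\xi)\phi]=\phi(b)\Psi(1)-\int_{-1}^1\Psi\,\partial_u\phi\,du\ge0 .
\]
As $\E_\nu[u+\delta]=0$, this says that $\E_\nu[(u+\delta)\xi]\le0$. Now apply \eqref{eqderivtwo}.
\end{proof}

\subsection{Theorem~\ref{thmprior}}

\begin{proof}
\textbf{1 $\Rightarrow$ 2:} The prior is quasi-concave by Lemma~\ref{lemchain}, so $h\ge0$. The bound $\lambda\le1$ was shown above. By Lemma~\ref{lemreduction}, it remains to prove $H(r)\le h(r)$ for all $r,s>0$.

\textit{The case $d\ge2$.} Let $r>s$. If $h(r)\le s$, apply Lemma~\ref{lemsmall}. Otherwise $H(r)\le s<h(r)$.

Let $r<s$. If $h(r)\le r^2/s$, apply Lemma~\ref{lemsmall} again. Otherwise let $r_0$ be the largest $r'\in[0,r)$ with $h(r')\le r'^2/s$, where $h(0):=0$. By Lemma~\ref{lemlarge}, $h$ is nondecreasing on $[r_0,r]$. If $r_0>0$, Lemma~\ref{lemsmall} also gives $H(r_0)\le h(r_0)\le h(r)$. By \eqref{eqH}, $H(r)$ is then an average of numbers that are at most $h(r)$. The case $r=s$ follows by continuity.

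\textit{The case $d=1$.} For $r\le s$,
\begin{equation}\label{eqhline}
h(r)=r\,\frac{\phi(s-r)-\phi(s+r)}{\phi(s-r)+\phi(s+r)}.
\end{equation}
As observed in the online appendix of \citet{vaeth}, this is nondecreasing on $(0,s]$, because $\phi(s+r)/\phi(s-r)$ is nonincreasing and at most $1$. So $H\le h$ there.

Let $r>s$, and put $a:=r-s$, $b:=r+s$ and $c:=s-h(r)\le s$. Since $H\le s$, we may assume $c>0$. We must show that $\int_{-a}^b(x-c)f\,dx\ge0$. The definition of $c$ says that
\begin{equation}\label{eqbalance}
(b-c)\phi(b)=(a+c)\phi(a).
\end{equation}
Let
\[
J(t):=-\int_0^tv\phi'(v)\,dv=t\phi(t)\Big(\frac1{p(t)}-1\Big).
\]
Integrate by parts. By \eqref{eqbalance}, the boundary term is
\[
(b-c)^2\phi(b)-(a+c)^2\phi(a)=(a+c)(b-c)\big(\phi(a)-\phi(b)\big).
\]
Since $f'$ is odd, we obtain
\[
2\int_{-a}^b(x-c)f\,dx=\int_a^b\big[(t-c)^2+(a+c)(b-c)\big]\big(-\phi'(t)\big)\,dt-4cJ(a).
\]
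For $0\le c\le s$ and $t>0$,
\[
(t-c)^2+(a+c)(b-c)\ge\frac{4a(b-c)}{a+b}\,t .
\]
Indeed, both sides are affine in $c$. At $c=0$ we have $t^2+ab\ge2t\sqrt{ab}\ge4abt/(a+b)$. At $c=s$ the difference of the two sides is $(t-r)^2+s^2$. Therefore
\begin{align*}
2\int_{-a}^b(x-c)f\,dx&\ge\frac{4a(b-c)}{a+b}\big(J(b)-J(a)\big)-4cJ(a)\\
&=\frac{4}{a+b}\big[a(b-c)J(b)-b(a+c)J(a)\big]\\
&=\frac{4ab\,(a+c)\phi(a)}{a+b}\Big(\frac1{p(b)}-\frac1{p(a)}\Big)\ge0,
\end{align*}
where the last equality uses \eqref{eqbalance}.

\textbf{2 $\Rightarrow$ 1:} For $y\in\R^d$, let $M_r(y)$ be the $f$-weighted mean of the ball of radius $r$ around $y$. Apply the ordering to the noise densities \eqref{eqapprox} and let $n\to\infty$. We find that $M_r(0)=0$, and that for $y\ne0$ we have $M_r(y)=(1-\lambda_r(y))y$ with $\lambda_r(y)$ nondecreasing in $r$.

If $d=1$, differentiating $\int_{-r}^rxf(x)\,dx=0$ shows that $f$ is symmetric. If $d\ge2$, \eqref{eqsmallball} shows that $\nabla f(y)$ is a multiple of $y$ for all $y\neq0$. Spheres are connected, so again $f$ is symmetric.

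The integral $\int_{B_r}x_1f$ vanishes at $s=0$. Its derivative in $s$ at that point is
\[
\int_{|x|\le r}\partial_1(x_1f)=\int_{|x|=r}\frac{x_1^2}r\,f=\frac{rF'(r)}d .
\]
Hence $1-\lambda_r(se_1)\to p(r)/d$ as $s\downarrow0$. So $p$ is nonincreasing.
\end{proof}

\subsection{Theorem~\ref{thmnoise}}

\begin{proof}
\textbf{Sufficiency:} The case $d=1$ is due to \citet{vaeth}, and also follows from Proposition~\ref{propline}. Let $d\ge2$, and let $f$ be symmetric and log-concave. Then $V'$ is nonnegative and nondecreasing. By Lemma~\ref{lemreduction} and continuity of $h$, it suffices to show that $h'(r)\ge0$ for $r\ne s$.

\textit{Case 1: $r<s$.} By Lemma~\ref{lemlarge} we may assume $\delta<\kappa$. Then $q\ge(u+\delta)(u+\kappa)_+$, so \eqref{eqderiv} gives
\[
h'\ge\E_\nu\Big[(u+\delta)\,V'(t)\Big(\frac t2-\frac{s^2-r^2}{2t}\Big)_+\Big].
\]
This is the covariance of two nondecreasing functions of $u$, and so is nonnegative.

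\textit{Case 2: $r>s$ and $d\le3$.} Put $y:=r+su>0$. Then $t^2-y^2=s^2(1-u^2)$, so $0\le t-y\le s^2(1-u^2)/(2y)$. Also $u+\delta\le y/s$. Hence
\[
sq-(u+\delta)t=\frac{s(1-u^2)}{d-1}-(u+\delta)(t-y)\ge0 .
\]
By \eqref{eqderiv}, $h'\ge r\,\E_\nu[(u+\delta)V'(t)]\ge0$.

\textit{Case 3: $r>s$, $d\ge4$ and $h\ge s/2$.} From $b^2-t^2=2rs(1-u)$ and $t^2-a^2=2rs(1+u)$ we get
\[
s\xi-\frac{ut}{1-u^2}=\frac{b-t}{2(1-u)}+\frac{t-a}{2(1+u)}=\frac{rs}{t+b}+\frac{rs}{t+a},
\]
which is decreasing in $u$. The derivative of $(u+\delta)t\phi(t)w(u)$ integrates to zero over $(-1,1)$. Together these facts give
\begin{align*}
(d-3)\,\E_\nu[(u+\delta)s\xi]&\le(d-3)\,\E_\nu\Big[\frac{(u+\delta)ut}{1-u^2}\Big]\\
&=\E_\nu[t]+rs\,\E_\nu\Big[(u+\delta)\Big(\frac1t-V'(t)\Big)\Big]\le\E_\nu[t].
\end{align*}
Since $h\ge s/2$, we have $\E_\nu[t]\le\sqrt T\le r$. By \eqref{eqderivtwo}, $h'\ge0$.

\textit{Case 4: $r>s$, $d\ge4$ and $h<s/2$.} We compare $\phi$ with a power law. The mean of $u$ under the weight $t^{-j}w$ is continuous in $j$, equals $0$ at $j=0$, and tends to $-1$ as $j\to\infty$. Choose $j\ge0$ so that this mean is $-\delta$. Let $\nu_0$ and $h_0$ be defined like $\nu$ and $h$, but with the profile $t^{-j}$. For this fixed $j$, the function $h_0$ is smooth and nonnegative on $(s,\infty)$, and $h_0(r)=h(r)$. Formulas \eqref{eqderiv} and \eqref{eqderivtwo} apply to $h_0$, since they involve the profile only near $[a,b]$.

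We first show that $h'(r)\ge h_0'(r)$, by the cut criterion of \citet{karlin}. The ratio $d\nu/d\nu_0$ is log-concave in $\log t$, so it is at least $1$ exactly on some interval $[u_1,u_2]$. If this interval is a point or contains $-1$ or $1$, equality of masses and means forces $\nu=\nu_0$. Otherwise consider
\[
(u+\delta)\xi=\frac{(\kappa+1)(1+\delta)}{2(1-u)}+\frac{(\kappa-1)(1-\delta)}{2(1+u)}-\kappa,
\]
which is convex because $\kappa>1$. Subtract the affine function that agrees with it at $u_1$ and $u_2$. The result is nonpositive on $[u_1,u_2]$ and nonnegative elsewhere, so its integral against $\nu-\nu_0$ is nonpositive. Affine functions integrate to zero against $\nu-\nu_0$. So \eqref{eqderivtwo} gives $h'(r)\ge h_0'(r)$.

Next we derive a differential equation for $h_0$, valid at every radius above $s$. With $R:=r^2-s^2$,
\[
R\,(u+\delta)(u+\kappa)=T(1-u^2)-(1-\delta^2)t^2+\frac{R+T}{2rs}(u+\delta)t^2 .
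\]
Indeed, both sides are quadratics in $u$ with the same leading coefficient, and they agree at $u=-\delta$ and at the root of $t^2$. For the power law, $V'=j/t$, and \eqref{eqparts} gives $jrs\,\E_{\nu_0}[(1-u^2)/t^2]=(d-1)\delta$. So \eqref{eqderiv} becomes
\[
Rh_0'=\delta\big(R+(d-1)T\big)-jrs(1-\delta^2).
\]
Writing $\rho$ for the variable radius, this rearranges to
\begin{equation}\label{eqriccati}
\rho(\rho^2-s^2)\,h_0'=(\rho^2-h_0^2)(dh_0-js)+h_0(s-h_0)\big((d-2)s-dh_0\big).
\end{equation}

Suppose that $h_0'(r)<0$. Since $0\le h_0(r)<s/2\le(d-2)s/d$, the last term of \eqref{eqriccati} is nonnegative at $\rho=r$. So $\eta:=js-dh_0(r)>0$. Let $[r,r_1)$ be the maximal interval starting at $r$ on which $h_0'<0$. On it, $dh_0-js\le-\eta$.

If $r_1<\infty$, then $h_0'(r_1)=0$. The right side of \eqref{eqriccati} then vanishes at $r_1$ and has derivative $2r_1(dh_0(r_1)-js)<0$ there. It is therefore positive just before $r_1$, a contradiction. If $r_1=\infty$, then $h_0$ is bounded on $[r,\infty)$, and \eqref{eqriccati} gives $\limsup_{\rho\to\infty}\rho h_0'(\rho)\le-\eta$. This contradicts $h_0\ge0$. Hence $h'(r)\ge h_0'(r)\ge0$.

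\textbf{Necessity:} Here $s$ is again a vector. Using the priors \eqref{eqapprox}, the ordering extends to the uniform prior on the ball of radius $r$ around $0$. By \eqref{eqsmallball}, the posterior mean under this prior is
\begin{equation}\label{eqsmallprior}
-\frac{r^2}{d+2}\,\nabla\log g(s)+o(r^2).
\end{equation}
If $d\ge2$, it follows that $\nabla g(s)$ is a multiple of $s$, so $g$ is symmetric around $0$. If $d=1$, the signal $0$ gives $\int_{-r}^rxg(-x)\,dx=0$ for all $r$, with the same conclusion. The same holds for $\tilde g$. Taking the inner product of the two posterior means with $s$, the inequality $\tilde\lambda\le\lambda$ gives $s\cdot\nabla\log(\tilde g/g)(s)\le0$. So $\tilde g$ is more precise than $g$.

Finally, if $\lambda\le1$ always, \eqref{eqsmallprior} gives $s\cdot\nabla g(s)\le0$, so $g$ is quasi-concave. The converse was shown at the start of the appendix.
\end{proof}

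\subsection{Proposition~\ref{propline}}

\begin{proof}
We first show that, in any dimension, the ordering holds for all symmetric noise pairs ranked by precision if and only if $f$ is symmetric and $h$ is nondecreasing for every $s>0$. Sufficiency is Lemma~\ref{lemreduction}. For necessity, $f$ is symmetric by Theorem~\ref{thmprior}. The noise density proportional to $\exp(-n(|\eps|^2-r^2)^2)$ becomes less precise as $r$ grows, and its displacement tends to $h(r)$ as $n\to\infty$. So $h$ is nondecreasing.

Let $d=1$. For $r>s$, with $a=r-s$ and $b=r+s$,
\[
h(r)=r\tanh\frac{V(b)-V(a)}2 .
\]
So $h'(r)$ has the sign of $\sinh(V(b)-V(a))+r(V'(b)-V'(a))$. Thus \eqref{eqtwopoint} says exactly that $h'\ge0$ whenever $r>s>0$.

Assume \eqref{eqtwopoint}. Divide it by $b-a$ and let $b\downarrow a$. This shows that the lower right Dini derivative of the continuous function $tV'(t)$ is nonnegative. Hence $tV'$ is nondecreasing, and $f$ is quasi-concave by Lemma~\ref{lemchain}. By \eqref{eqhline}, $h$ is then nondecreasing on $(0,s]$ as well. This proves the first two assertions.

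For the last assertion, let $tV'$ be nondecreasing and let $\omega:=e^V$ be convex. Put $\ell:=aV'(a)\ge0$. For $t\ge a$ we have $V'(t)\ge\ell/t$. If $\ell\ge1$, then
\[
(a+b)\big(V'(a)-V'(b)\big)\le2\ell\sinh\log\frac ba\le2\sinh\Big(\ell\log\frac ba\Big)\le2\sinh\big(V(b)-V(a)\big).
\]
If $\ell<1$, then $\omega(a)\ge a\omega'(a)$. By convexity,
\[
\omega(a)+\omega(b)\ge2\omega(a)+(b-a)\omega'(a)\ge(a+b)\omega'(a).
\]
Multiplying by $\omega(b)-\omega(a)\ge0$ and using $\omega'(a)\le\omega'(b)$ gives
\[
\omega(b)^2-\omega(a)^2\ge(a+b)\big(\omega'(a)\omega(b)-\omega'(b)\omega(a)\big).
\]
Dividing by $\omega(a)\omega(b)$ yields \eqref{eqtwopoint}.
\end{proof}

\subsection{Proposition~\ref{propeven}}

\begin{proof}
For $\gamma,v>0$ let
\[
\Gamma(v):=v\Big(1+\frac{\gamma v}{1+v}\Big)^{-(d-1)/2}.
\]
As $\gamma\to\infty$, the ratio $\Gamma(1/8)/\Gamma(1)$ tends to $(9/2)^{(d-1)/2}/8$, which exceeds $1$ for $d\ge4$. Fix $\gamma$ with $\Gamma(1/8)>\Gamma(1)$. Then fix $C>0$ so large that $2v+C\,\Gamma(v)$ is larger at $v=1/8$ than at $v=1$.

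Choose a smooth even function $\psi$, constant outside a compact set, with $\psi'(1)=C$ and $\psi''\ge-1$. For this, let $\psi'$ rise to $C$ on $[0,1]$ and then return slowly to $0$. Write $x=(x_1,y)\in\R\times\R^{d-1}$. For $\eta>0$ put $\zeta:=\eta x_1$ and
\[
f\propto e^{-U},\qquad U:=\tfrac12|y|^2+\eta\Big(\zeta^2+\psi(\zeta)e^{-\gamma|y|^2/2}\Big).
\]
Consider the Hessian of $U$ in the variables $(\zeta,y)$. Its $\zeta\zeta$ entry is at least $\eta$, its mixed entries are $O(\eta)$, and its $yy$ block is $I+O(\eta)$, uniformly in $(\zeta,y)$. So for small $\eta$ the prior is log-concave. It is even and satisfies Assumption~\ref{A1}.

Take the signal $s=e_1/\eta$ and normal noise with covariance $vI$. Integration by parts gives $s-m=v\,\E[\nabla U\mid s]$. The $y$ components vanish by symmetry, and
\[
\partial_{x_1}U=\eta^2\big(2\zeta+\psi'(\zeta)e^{-\gamma|y|^2/2}\big).
\]
As $\eta\to0$, the posterior density of $(x_1-1/\eta,\,y)$ converges to that of independent centered normals with covariances $v$ and $\frac v{1+v}I$. It is dominated by a fixed multiple of this limit. Hence
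\[
\eta^{-2}(s-m)\to\big(2v+C\,\Gamma(v)\big)e_1 .
\]
For small $\eta$, the weight on the prior mean therefore lies in $(0,1)$ for both values of $v$, and is strictly larger for $v=1/8$ than for $v=1$.
\end{proof}

\end{document}
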